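# Functions of almost commuting tuples of self-adjoint operators and the Helton–Howe trace formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary $n$-tuple of bounded self-adjoint operators we construct a functional calculus on the bounded functions of the Besov class $B^1_{\infty,1}(\mathbb R^n)$. It is linear, preserves adjoints, and is the usual calculus when the operators commute. It satisfies Lipschitz estimates in the operator norm and in all Schatten norms, and in each of these norms its failure to be multiplicative is bounded by the commutators. For almost commuting tuples it is therefore a $*$-homomorphism modulo trace class, and we prove a Helton–Howe formula for it. For pairs, we show that a calculus on $C^1$ can exist only if the Pincus principal function is integer-valued, and that every integer-valued principal function occurs in this way. We also construct the principal function of an unbounded pair.

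## 1. Introduction

The purpose of this paper is to define functions of any finite number of almost commuting self-adjoint operators, and to find what obstructs a calculus for rougher functions. A tuple $A=(A_1,\dots,A_n)$ of self-adjoint operators is *almost commuting* if all commutators $[A_j,A_k]$ lie in the trace class $\mathbf S_1$. Operators are bounded and act on a separable Hilbert space, unless stated otherwise.

For an almost commuting pair $A,B$, Helton and Howe [HH] computed the trace of the commutator of two polynomials in $A$ and $B$. By the work of Carey and Pincus (see [CP2], [Cl]), their formula reads

$$
\operatorname{trace}\, i[\varphi(A,B),\psi(A,B)]=\frac1{2\pi}\iint_{\mathbb R^2}\Big(\frac{\partial\varphi}{\partial x}\frac{\partial\psi}{\partial y}-\frac{\partial\varphi}{\partial y}\frac{\partial\psi}{\partial x}\Big)g\,dx\,dy ,\tag{1.1}
$$

where $g$ is a compactly supported integrable function, the *principal function* of the pair.

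Peller [Pe1] asked for a large class of functions carrying a calculus with the following properties:

*(i) it is linear;*

*(ii) it sends $u(x)v(y)$ to $u(A)v(B)$;*

*(iii) any two of its values almost commute;*

*(iv) it satisfies (1.1).*

He showed that $C^1$ is too large. Aleksandrov and Peller [AP1] proved that $B^1_{\infty,1}(\mathbb R^2)$ is admissible for the ordered calculus

$$
\varphi(A,B)=\iint\varphi(x,y)\,dE_A(x)\,dE_B(y).\tag{1.2}
$$

They asked whether this calculus respects products and adjoints modulo $\mathbf S_1$, and whether unbounded pairs have a principal function. See [Pe3] and [AP2] for recent developments.

The ordered calculus is tied to two operators and to small Schatten exponents. For pairs, it has Lipschitz estimates on $B^1_{\infty,1}$ in $\mathbf S_p$ for $1\le p\le2$, but not for $p>2$ or in the operator norm [ANP]. For triples, such estimates fail in every $\mathbf S_p$ [Pe2]. Previously, estimates for all $n$ and all norms required the operators to commute ([APPS], [NP]).

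We show that these restrictions come from the ordering and not from noncommutativity. Let $\mathcal A$ be the algebra of bounded functions in $B^1_{\infty,1}(\mathbb R^n)$, and let $\|\cdot\|_B$ be the homogeneous Besov seminorm. Our main result (Theorems 4.1 and 4.2) is the following.

*There is a linear, adjoint-preserving calculus $\varphi\mapsto\varphi(A)$, $\varphi\in\mathcal A$, defined for all $n$-tuples of self-adjoint operators and equal to the usual calculus on commuting tuples, such that*

$$
\|\varphi(A)Q-Q\varphi(B)\|_{\mathfrak I}\le C\|\varphi\|_B\sum_j\|A_jQ-QB_j\|_{\mathfrak I},
$$

$$
\|(\varphi\psi)(A)-\varphi(A)\psi(A)\|_{\mathfrak I}\le C\|\varphi\|_B\|\psi\|_B\sum_{j,k}\|[A_j,A_k]\|_{\mathfrak I}.
$$

*Here $\|\cdot\|_{\mathfrak I}$ is the operator norm or any Schatten norm, and $C$ depends only on $n$.*

In particular, this calculus has both algebraic properties asked for in [AP1]. The calculus (1.2) does not: Proposition 4.4 answers Problem 2 of [AP1] in the negative. The price is that we retain (ii) only modulo $\mathbf S_1$ and for smooth $u,v$.

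The starting point is the Weyl calculus [An], which sends $e^{i\xi\cdot x}$ to $e^{i\xi\cdot A}$. We replace the segment from $0$ to $\xi$ by a random broken line with four links. Wherever a commutator is inserted, two adjacent links remain intact, and Plancherel's theorem applies to them. Averaging over paths is familiar from the Feynman–Kac formula, and our use of Plancherel's theorem is that of anti-Wick quantization. The reduction to band-limited functions follows [ANP] and [AP1].

One may hope to reach $C^1$ by weakening (ii) further. We prove that the obstruction is arithmetic: this is possible only if $g$ is integer-valued, and every integer-valued $g$ belongs to a pair for which (1.1) holds for all Lipschitz functions.

In one respect we fall short of a complete extension of (1.1). For $n\ge3$ our principal functions are distributions of class $B^0_{1,\infty}$, which is larger than $L^1$ by a logarithm. We prove that their images under Besov maps into the plane are integrable, but we do not know whether they can themselves be chosen integrable.

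In § 3 we estimate averages over broken lines, and in § 4 we construct the calculus. The trace formula and the unbounded case are in § 5, and integrality is in § 6. Open problems are listed in § 7. Background material is collected in § 2.

## 2. Preliminaries

Throughout, $C$ denotes constants that depend only on $n$.

**2.1. The Besov class.** We normalize the Fourier transform by $\varphi(x)=\int\hat\varphi(\xi)e_\xi(x)\,d\xi$, where $e_\xi(x)=e^{i\xi\cdot x}$. The *spectrum* of $\varphi$ is the support of $\hat\varphi$, and $\mathbb B_R$ is the closed ball of radius $R$ about the origin.

Fix a smooth radial function $w\ge0$, supported in $\{\frac12\le|\xi|\le2\}$, with $\int_0^\infty w(\xi/\sigma)\,\frac{d\sigma}\sigma=1$ for $\xi\ne0$. Define $\varphi_\sigma$ by $\widehat{\varphi_\sigma}=w(\cdot/\sigma)\hat\varphi$ and put

$$
\|\varphi\|_B=\int_0^\infty\sigma\|\varphi_\sigma\|_\infty\frac{d\sigma}\sigma,\qquad \|\varphi\|_0=\int_0^\infty\|\varphi_\sigma\|_\infty\frac{d\sigma}\sigma .
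$$

Then $\mathcal A$ consists of the bounded continuous functions with $\|\varphi\|_B<\infty$. The following facts are standard; see [Tr], [BCD].

If the spectrum of $f$ lies in $\mathbb B_R$, then

$$
\|f\|_B\le CR\|f\|_\infty.\tag{2.1}
$$

Functions in $\mathcal A$ are continuously differentiable, and $\|\nabla\varphi\|_\infty\le C\|\varphi\|_B$. Moreover,

$$
\|\varphi\psi\|_B\le C(\|\varphi\|_\infty\|\psi\|_B+\|\varphi\|_B\|\psi\|_\infty).
$$

Hence, by mollifying and cutting off, every $\varphi\in\mathcal A$ is a pointwise limit of functions $\varphi^{(m)}\in C_c^\infty$ with

$$
\|\varphi^{(m)}\|_\infty\le\|\varphi\|_\infty,\qquad\limsup_m\|\varphi^{(m)}\|_B\le C\|\varphi\|_B.\tag{2.2}
$$

If $\varphi$ has compact support, its mollifications converge to it uniformly and in $\|\cdot\|_B$.

**2.2. Exponentials.** The symbol $\mathfrak I$ stands for $\mathbf S_p$, $1\le p<\infty$, or for the space of all bounded operators. The norm of $\mathfrak I$ is lower semicontinuous under convergence in the operator norm. For a tuple $A$ we write $\xi\cdot A=\sum\xi^jA_j$ and

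$$
\mathbf c(A)=\sum_{j,k}\|[A_j,A_k]\|_{\mathfrak I}.
$$

Duhamel's formula gives

$$
\|e^{i\xi\cdot A}Q-Qe^{i\xi\cdot B}\|_{\mathfrak I}\le|\xi|\sum_j\|A_jQ-QB_j\|_{\mathfrak I}.\tag{2.3}
$$

Differentiating $e^{it\xi\cdot A}e^{it\eta\cdot A}e^{-it(\xi+\eta)\cdot A}$ in $t$, we obtain

$$
\|e^{i\xi\cdot A}e^{i\eta\cdot A}-e^{i(\xi+\eta)\cdot A}\|_{\mathfrak I}\le|\xi||\eta|\,\mathbf c(A).\tag{2.4}
$$

The Weyl calculus $\varphi\mapsto\int\hat\varphi(\xi)e^{i\xi\cdot A}d\xi$ is an operator-valued distribution supported in $\mathbb B_r$, where $r=\sum\|A_j\|$. It sends monomials to symmetrized products [An].

**2.3. The principal function and symbols.** Let $A,B$ be an almost commuting pair. We use the following results of Carey and Pincus ([CP1], [CP2]; see also [Cl]). First,

$$
\|g\|_{L^1}\le2\pi\|[A,B]\|_{\mathbf S_1}.\tag{2.5}
$$

Next, let $\int^\oplus\mathcal H_x\,dx$ be the spectral decomposition of the absolutely continuous subspace of $A$, and let $P_{ac}$ be the projection onto it. If $[A,X]\in\mathbf S_1$, then the strong limits

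$$
X_\pm=\lim_{t\to\pm\infty}e^{itA}Xe^{-itA}P_{ac}
$$

exist. They are decomposable operators on this subspace, and

$$
\int\|X_+(x)-X_-(x)\|_{\mathbf S_1}dx\le2\pi\|[A,X]\|_{\mathbf S_1}.\tag{2.6}
$$

Finally, for almost every $x$ the function $g(x,\cdot)$ is the spectral shift function of the pair $B_-(x),B_+(x)$. Thus, for smooth $v$, the following difference is of trace class and

$$
\operatorname{trace}\big(v(B_+(x))-v(B_-(x))\big)=\int v'(t)g(x,t)\,dt.\tag{2.7}
$$

## 3. Averages over broken lines

Let $\kappa(\xi)=\pi^{-n/2}e^{-|\xi|^2}$. Let $\zeta_1,\dots,\zeta_4$ be independent random vectors in $\mathbb R^n$ with density $\kappa$, and put $\beta_a=\zeta_a-\frac14(\zeta_1+\dots+\zeta_4)$. Then $\sum\beta_a=0$, and $\beta=(\beta_1,\dots,\beta_4)$ is independent of $\sum\zeta_a$. For $\sigma>0$ we set

$$
U(\xi_1,\dots,\xi_4)=e^{i\xi_1\cdot A}\cdots e^{i\xi_4\cdot A},\qquad W_\sigma(\xi)=\mathbb E\,U\big(\tfrac\xi4+\sigma\beta_1,\dots,\tfrac\xi4+\sigma\beta_4\big),
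$$

$$
\Phi_\sigma(h)=\int\hat h(\xi)W_\sigma(\xi)\,d\xi .
$$

When needed, a superscript indicates the tuple.

The function $W_\sigma$ is smooth and $\|W_\sigma\|\le1$. If the $A_j$ commute, then $W_\sigma(\xi)=e^{i\xi\cdot A}$. Since $(-\beta_4,\dots,-\beta_1)$ has the same law as $\beta$, we have $W_\sigma(\xi)^*=W_\sigma(-\xi)$. Also

$$
W^A_\sigma(\xi)=W_1^{\sigma A}(\xi/\sigma),\tag{3.1}
$$

which allows us to reduce estimates to the case $\sigma=1$.

Let $h$ be a Schwartz function with spectrum in $\mathbb B_2$, and define $c$ by $\hat c=\hat h/\kappa^{*4}$. On $\mathbb B_2$ the function $1/\kappa^{*4}$ agrees with a function in $C_c^\infty$, so $\|c\|_\infty\le C\|h\|_\infty$. Conditioning on $\sum\zeta_a$, we find that for every continuous $\Psi$ of polynomial growth,

$$
\int\hat h(\xi)\,\mathbb E\,\Psi\big(\tfrac\xi4+\beta_1,\dots,\tfrac\xi4+\beta_4\big)d\xi=\int\hat c(\xi_1+\dots+\xi_4)\,\Psi(\xi_1,\dots,\xi_4)\prod_{a=1}^4\kappa(\xi_a)\,d\xi_a.\tag{3.2}
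$$

**Lemma 3.1.** *Let $c,q_1,q_2$ be Schwartz functions and let $\zeta\in\mathbb R^n$. Then*

$$
\Big\|\iint\hat c(\xi+\eta+\zeta)\,q_1(\xi)q_2(\eta)\,e^{i\xi\cdot A}e^{i\eta\cdot A}\,d\xi\,d\eta\Big\|\le\|c\|_\infty\|q_1\|_{L^2}\|q_2\|_{L^2}.
$$

**Proof.** The operator in question equals

$$
(2\pi)^{-n}\int c(y)e^{-i\zeta\cdot y}K_1(y)K_2(y)\,dy,\qquad K_a(y)=\int q_a(\xi)e^{-i\xi\cdot y}e^{i\xi\cdot A}d\xi .
$$

The operators $e^{i\xi\cdot A}$ are unitary. So Plancherel's theorem gives, for every vector $u$,

$$
(2\pi)^{-n}\int\|K_2(y)u\|^2dy=\|q_2\|^2_{L^2}\|u\|^2,
$$

and similarly for $K_1(y)^*$. It remains to apply the Cauchy–Schwarz inequality. ∎

**Lemma 3.2.** *Let $h$ be a Schwartz function with spectrum in $\mathbb B_2$, let $P$ be a polynomial on $(\mathbb R^n)^4$, and let $1\le b\le4$. Suppose that $X:\mathbb R^n\to\mathfrak I$ is continuous and $\|X(\xi)\|_{\mathfrak I}\le M(1+|\xi|)$. For tuples $A,B$ put*

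$$
\Psi=P(\xi_1,\dots,\xi_4)\,e^{i\xi_1\cdot A}\cdots e^{i\xi_{b-1}\cdot A}\,X(\xi_b)\,e^{i\xi_{b+1}\cdot B}\cdots e^{i\xi_4\cdot B}.
$$

*Then the $\mathfrak I$-norm of the integral (3.2) is at most $C_PM\|h\|_\infty$, where $C_P$ depends only on $n$ and $P$.*

**Proof.** We may assume that $P=\prod_aP_a(\xi_a)$ is a monomial.

Let $b\le2$. Fix $\xi_1,\xi_2$ and integrate in $\xi_3,\xi_4$. By Lemma 3.1, applied to $B$ with $\zeta=\xi_1+\xi_2$, the last two factors produce an operator of norm at most $\|c\|_\infty\|P_3\kappa\|_{L^2}\|P_4\kappa\|_{L^2}$. The product of the first two factors has $\mathfrak I$-norm at most $M(1+|\xi_b|)$, and this bound is integrable against $|P_1P_2|\,\kappa(\xi_1)\kappa(\xi_2)$.

If $b\ge3$, fix $\xi_3,\xi_4$ instead and apply Lemma 3.1 to the first two factors. ∎

**Lemma 3.3.** *Let $h$ be a Schwartz function with spectrum in $\mathbb B_{2\sigma}$. Then*

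$$
\|\Phi_\sigma(h)\|\le C\|h\|_\infty,\tag{3.3}
$$

$$
\|\Phi^A_\sigma(h)Q-Q\Phi^B_\sigma(h)\|_{\mathfrak I}\le C\sigma\|h\|_\infty\sum_j\|A_jQ-QB_j\|_{\mathfrak I},\tag{3.4}
$$

$$
\Big\|\int\hat h\,(\partial_jW_\sigma-iW_\sigma A_j)\,d\xi\Big\|_{\mathfrak I}\le C\sigma\|h\|_\infty\,\mathbf c(A),\tag{3.5}
$$

$$
\Big\|\int\hat h\;\sigma\partial_\sigma W_\sigma\,d\xi\Big\|_{\mathfrak I}\le C\sigma^2\|h\|_\infty\,\mathbf c(A).\tag{3.6}
$$

**Proof.** By (3.1) it suffices to treat $\sigma=1$. Inequality (3.3) is Lemma 3.2 for the operator norm, with $B=A$ and $X(\xi)=e^{i\xi\cdot A}$.

The difference $U^AQ-QU^B$ telescopes into four terms of the form considered in Lemma 3.2, with $X(\xi)=e^{i\xi\cdot A}Q-Qe^{i\xi\cdot B}$. Thus (3.4) follows from (2.3).

To prove the remaining estimates, note that

$$
\partial_je^{i\xi\cdot A}=ie^{i\xi\cdot A}A_j+i\int_0^1e^{is\xi\cdot A}\big[A_j,e^{i(1-s)\xi\cdot A}\big]ds .
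$$

We apply this to the $a$th factor of $U$ and move $A_j$ to the right end. This gives

$$
\frac{\partial U}{\partial\xi_a^j}=iUA_j+\sum_{b=a}^4e^{i\xi_1\cdot A}\cdots e^{i\xi_{b-1}\cdot A}X_{a,b,j}(\xi_b)\,e^{i\xi_{b+1}\cdot A}\cdots e^{i\xi_4\cdot A}.\tag{3.7}
$$

Here $X_{a,a,j}$ is the integral term above, and $X_{a,b,j}(\xi)=i[A_j,e^{i\xi\cdot A}]$ for $b>a$. By (2.3), $\|X_{a,b,j}(\xi)\|_{\mathfrak I}\le|\xi|\,\mathbf c(A)$.

Now $\partial_jW_1=\frac14\sum_a\mathbb E\,\partial U/\partial\xi^j_a$, so (3.5) follows from (3.7) and Lemma 3.2. Similarly,

$$
\sigma\partial_\sigma W_\sigma\big|_{\sigma=1}=\sum_{a,j}\mathbb E\,\beta_a^j\,\frac{\partial U}{\partial\xi_a^j}.
$$

The terms $iUA_j$ cancel because $\sum_a\beta_a=0$. The coefficients $\beta_a=\xi_a-\frac14(\xi_1+\dots+\xi_4)$ are polynomials in $\xi_1,\dots,\xi_4$, and Lemma 3.2 gives (3.6). ∎

## 4. Functions of noncommuting tuples

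Put

$$
W(\xi)=\int_0^\infty w(\xi/\sigma)W_\sigma(\xi)\frac{d\sigma}\sigma\quad(\xi\ne0),\qquad W(0)=I .
$$

By (2.4),

$$
\|W(\xi)-e^{i\xi\cdot A}\|_{\mathfrak I}\le C|\xi|^2\,\mathbf c(A).\tag{4.1}
$$

For a Schwartz function $\varphi$ we define

$$
\varphi(A)=\int\hat\varphi(\xi)W(\xi)\,d\xi=\int_0^\infty\Phi_\sigma(\varphi_\sigma)\frac{d\sigma}\sigma .\tag{4.2}
$$

By (3.1), this definition commutes with dilations: $\varphi(t\,\cdot)(A)=\varphi(tA)$ for $t>0$.

We now extend the definition. For fixed $\sigma$, the function $w(\xi/\sigma)W_\sigma(\xi)$ is smooth and compactly supported. So $\varphi\mapsto\Phi_\sigma(\varphi_\sigma)$ is integration against an operator-valued Schwartz function. It is therefore defined for bounded $\varphi$, and it is norm continuous under bounded pointwise convergence.

By (3.3), and by (3.4) with $B=0$ and $Q=I$,

$$
\|\Phi_\sigma(\varphi_\sigma)-\varphi_\sigma(0)I\|\le C\min\Big\{\sigma\|\varphi\|_\infty\sum_j\|A_j\|,\ \sigma^{-1}\|\nabla\varphi\|_\infty\Big\}.
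$$

This holds for Schwartz functions and hence, by approximation, for bounded Lipschitz functions. For the latter we set

$$
\varphi(A)=\varphi(0)I+\int_0^\infty\big(\Phi_\sigma(\varphi_\sigma)-\varphi_\sigma(0)I\big)\frac{d\sigma}\sigma ,
$$

which agrees with (4.2) on Schwartz functions.

By dominated convergence, $\varphi^{(m)}(A)\to\varphi(A)$ in norm whenever $\varphi^{(m)}\to\varphi$ pointwise with uniformly bounded sup norms and Lipschitz constants. In view of (2.2) and the lower semicontinuity of $\|\cdot\|_{\mathfrak I}$, *it suffices to prove the next two theorems for Schwartz functions*, apart from the obvious equality $1(A)=I$.

**Theorem 4.1.** *The map $\varphi\mapsto\varphi(A)$, $\varphi\in\mathcal A$, is linear and unital, and $\bar\varphi(A)=\varphi(A)^*$. If the $A_j$ commute, it is the usual functional calculus. For arbitrary tuples $A,B$ and every bounded operator $Q$,*

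$$
\|\varphi(A)Q-Q\varphi(B)\|_{\mathfrak I}\le C\|\varphi\|_B\sum_j\|A_jQ-QB_j\|_{\mathfrak I}.\tag{4.3}
$$

**Proof.** The first assertions follow from the corresponding properties of $W_\sigma$. To obtain (4.3), apply (3.4) to $h=\varphi_\sigma$ and integrate with respect to $d\sigma/\sigma$. ∎

**Theorem 4.2.** *For $\varphi,\psi\in\mathcal A$ and an arbitrary tuple $A$,*

$$
\|(\varphi\psi)(A)-\varphi(A)\psi(A)\|_{\mathfrak I}\le C\|\varphi\|_B\|\psi\|_B\,\mathbf c(A).\tag{4.4}
$$

**Proof.** We treat multiplication first by a coordinate, then by an exponential, and then by a band-limited function.

*Step 1.* Put $R_j=\partial_jW-iWA_j$. Since $w$ is radial,

$$
\partial_j\big(w(\xi/\sigma)\big)=-\frac{\xi^j}{|\xi|^2}\,\sigma\partial_\sigma\big(w(\xi/\sigma)\big).
$$

Integrating by parts in $\sigma$, we obtain for $\xi\ne0$

$$
R_j(\xi)=\int_0^\infty w(\xi/\sigma)\Big(\partial_jW_\sigma-iW_\sigma A_j+\frac{\xi^j}{|\xi|^2}\,\sigma\partial_\sigma W_\sigma\Big)\frac{d\sigma}\sigma .
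$$

By (3.7), $\|R_j(\xi)\|_{\mathfrak I}\le C|\xi|\,\mathbf c(A)$. So $W$ is continuously differentiable on all of $\mathbb R^n$.

The Fourier multiplier $\xi^j/|\xi|^2$ sends $f_\sigma$ to a function of sup norm at most $C\sigma^{-1}\|f_\sigma\|_\infty$. Hence (3.5) and (3.6) yield, for every Schwartz function $f$,

$$
\Big\|\int\hat f(\xi)R_j(\xi)\,d\xi\Big\|_{\mathfrak I}\le C\|f\|_B\,\mathbf c(A).\tag{4.5}
$$

*Step 2.* Put $D(f,\eta)=(fe_\eta)(A)-f(A)e^{i\eta\cdot A}$. Differentiating $W(\xi+s\eta)e^{i(1-s)\eta\cdot A}$ in $s$, we find

$$
D(f,\eta)=\sum_j\eta^j\int_0^1\Big(\int\widehat{fe_{s\eta}}(\xi)R_j(\xi)\,d\xi\Big)e^{i(1-s)\eta\cdot A}ds .
$$

If $f$ has spectrum in $\mathbb B_R$, then (4.5) and (2.1) give

$$
\|D(f,\eta)\|_{\mathfrak I}\le C|\eta|(R+|\eta|)\|f\|_\infty\,\mathbf c(A).\tag{4.6}
$$

*Step 3.* Let $f$ and $h$ have spectra in $\mathbb B_R$ and $\mathbb B_{2\tau}$, where $\tau\le2R$. We claim that

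$$
\|(fh)(A)-f(A)\Phi_\tau(h)\|_{\mathfrak I}\le CR\tau\|f\|_\infty\|h\|_\infty\,\mathbf c(A).\tag{4.7}
$$

After a dilation, $\tau=1$ and $R\ge\frac12$. Let $c$ correspond to $h$ as in (3.2). Then the operator on the left of (4.7) equals

$$
\int\hat c(\eta_1+\dots+\eta_4)\Big((fe_{\eta_1+\dots+\eta_4})(A)-f(A)U(\eta_1,\dots,\eta_4)\Big)\prod_a\kappa(\eta_a)\,d\eta_a .
$$

The expression in the large parentheses telescopes into

$$
\sum_{b=1}^4D\big(fe_{\eta_1+\dots+\eta_{b-1}},\eta_b\big)\,e^{i\eta_{b+1}\cdot A}\cdots e^{i\eta_4\cdot A}.
$$

For $b\le2$, fix $\eta_1,\eta_2$ and integrate the last two exponentials in $\eta_3,\eta_4$. By Lemma 3.1 the result has norm at most $C\|h\|_\infty$. By (4.6), the factor $D$ has $\mathfrak I$-norm at most

$$
C|\eta_b|(R+|\eta_1|+|\eta_2|)\|f\|_\infty\,\mathbf c(A).
$$

Integration against $\kappa(\eta_1)\kappa(\eta_2)$ gives the required bound.

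For $b\ge3$, fix $\eta_3,\eta_4$ and integrate in $\eta_1,\eta_2$ inside the first argument of $D$, in which $D$ is linear. This replaces $e_{\eta_1+\eta_2}$ by the Schwartz function

$$
h'=\iint\hat c(\eta_1+\eta_2+\eta_3+\eta_4)\,\kappa(\eta_1)\kappa(\eta_2)\,e_{\eta_1+\eta_2}\,d\eta_1\,d\eta_2 .
$$

Lemma 3.1, applied to scalar tuples, shows that $\|h'\|_\infty\le C\|h\|_\infty$. Since $\hat c$ is supported in $\mathbb B_2$, the spectrum of $h'$ lies in the ball of radius $2+|\eta_3|+|\eta_4|$. By (4.6), the resulting term has $\mathfrak I$-norm at most

$$
C|\eta_b|(R+|\eta_3|+|\eta_4|)\|f\|_\infty\|h\|_\infty\,\mathbf c(A).
$$

Integration against $\kappa(\eta_3)\kappa(\eta_4)$ completes the proof of (4.7).

*Step 4.* Let $\tau\le\sigma$. The function $(\psi_\tau)_t$ vanishes unless $\tau/4\le t\le4\tau$. Apply (4.7) to $f=\varphi_\sigma$ and $h=(\psi_\tau)_t$, with $t$ in place of $\tau$, and integrate with respect to $dt/t$. By (4.2) we obtain

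$$
\|(\varphi_\sigma\psi_\tau)(A)-\varphi_\sigma(A)\psi_\tau(A)\|_{\mathfrak I}\le C\sigma\tau\|\varphi_\sigma\|_\infty\|\psi_\tau\|_\infty\,\mathbf c(A).
$$

For $\tau>\sigma$ the same inequality follows by taking adjoints. Integrating with respect to $\frac{d\sigma}\sigma\frac{d\tau}\tau$ gives (4.4). ∎

**Corollary 4.3.** *Let $A$ be almost commuting. Then $\varphi\mapsto\varphi(A)$ is a $*$-homomorphism on $\mathcal A$ modulo $\mathbf S_1$, and*

$$
\|[\varphi(A),\psi(A)]\|_{\mathbf S_1}\le C\|\varphi\|_B\|\psi\|_B\sum_{j,k}\|[A_j,A_k]\|_{\mathbf S_1}.
$$

*Let $r=\sum\|A_j\|$. Modulo $\mathbf S_1$ the following hold:*

*(a) $\varphi(A)$ depends only on the restriction of $\varphi$ to an arbitrarily small neighbourhood of $\mathbb B_r$;*

*(b) $\varphi(A)=p(A_1,\dots,A_n)$ if $\varphi$ equals a polynomial $p$ near $\mathbb B_r$;*

*(c) $\varphi(A)=u_1(A_1)\cdots u_n(A_n)$ if $\varphi(x)=u_1(x_1)\cdots u_n(x_n)$ with $u_j\in C_c^\infty(\mathbb R)$.*

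**Proof.** The first assertions follow from Theorems 4.1 and 4.2. By (4.1), the calculus agrees modulo $\mathbf S_1$ with the Weyl calculus on Schwartz functions. This gives (b) for $\varphi\in C_c^\infty$ and, together with (2.4), it gives (c).

In particular, $\chi(A)-I\in\mathbf S_1$ if $\chi\in C_c^\infty$ equals $1$ near $\mathbb B_r$. By (4.4), $\varphi(A)-(\chi\varphi)(A)\in\mathbf S_1$ for every $\varphi\in\mathcal A$. This proves (a), and hence (b) in general. ∎

The ordered calculus behaves differently, even for pairs.

**Proposition 4.4.** *There are an almost commuting pair $A,B$ and a bounded $\varphi\in B^1_{\infty,1}(\mathbb R^2)$ such that, for the calculus (1.2), $\varphi(A,B)^*-\bar\varphi(A,B)\notin\mathbf S_1$.*

**Proof.** Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices, and let

$$
A=\bigoplus_{l\ge1}4^{-l}\tau_1\otimes I_{8^l},\qquad B=\bigoplus_{l\ge1}4^{-l}\tau_2\otimes I_{8^l}.
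$$

Then $\|[A,B]\|_{\mathbf S_1}=4\sum2^{-l}<\infty$. Put

$$
\varphi(x,y)=\sum_{k\ge1}k^{-2}4^{-k}e^{is_k(x+y)},\qquad s_k=\tfrac\pi24^k .
$$

This function is in $\mathcal A$ by (2.1), and

$$
\varphi(A,B)-\bar\varphi(A,B)^*=\sum_kk^{-2}4^{-k}[e^{is_kA},e^{is_kB}].
$$

Since $[e^{i\theta\tau_1},e^{i\theta\tau_2}]=-2i\sin^2\theta\;\tau_3$, there is no cancellation between the terms. The term $k=l$ shows that the $l$th block has trace norm at least $4\cdot2^l/l^2$. ∎

## 5. An extension of the Helton–Howe trace formula

Let $A$ be an almost commuting tuple. In this section $\mathfrak I=\mathbf S_1$. Put

$$
\lambda_k(\xi)=\operatorname{trace}\,i[e^{i\xi\cdot A},A_k],\qquad\gamma_{jk}(\xi)=2\pi\,\frac{\xi^j\lambda_k(\xi)-\xi^k\lambda_j(\xi)}{i|\xi|^2}.
$$

By (2.3), the functions $\gamma_{jk}$ are bounded. We define the *principal distributions* $g_{jk}=-g_{kj}$ of the tuple by

$$
\langle g_{jk},h\rangle=\int\hat h(\xi)\gamma_{jk}(\xi)\,d\xi .
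$$

For $n=2$, formula (1.1) shows that $g_{12}$ is the principal function. We write $J_{jk}(\varphi,\psi)=\partial_j\varphi\,\partial_k\psi-\partial_k\varphi\,\partial_j\psi$.

**Theorem 5.1.** *The principal distributions belong to $B^0_{1,\infty}(\mathbb R^n)$:*

$$
\sup_{\sigma>0}\|(g_{jk})_\sigma\|_{L^1}\le C\,\mathbf c(A).\tag{5.1}
$$

*For compactly supported $\varphi,\psi\in B^1_{\infty,1}(\mathbb R^n)$,*

$$
\operatorname{trace}\,i[\varphi(A),\psi(A)]=\frac1{2\pi}\sum_{j<k}\big\langle g_{jk},J_{jk}(\varphi,\psi)\big\rangle .\tag{5.2}
$$

*Here the pairing is $\langle g,h\rangle=\int_0^\infty\big(\int g_\sigma h\,dx\big)\frac{d\sigma}\sigma$, and the integral converges absolutely.*

By Corollary 4.3(a), the assumption of compact support is no restriction.

**Proof.** We use repeatedly that $\operatorname{trace}[X,Y]=0$ when $X\in\mathbf S_1$. By (4.1) and (4.3), every Schwartz function $u$ satisfies

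$$
\Big|\int\hat u\,\lambda_k\,d\xi\Big|=\big|\operatorname{trace}[u(A),A_k]\big|\le C\|u\|_B\,\mathbf c(A).
$$

Let $h$ be a Schwartz function and take $\hat u=\xi^j|\xi|^{-2}\widehat{h_\sigma}$. Then $\|u\|_B\le C\|h_\sigma\|_\infty$, and therefore

$$
|\langle g_{jk},h_\sigma\rangle|\le C\|h_\sigma\|_\infty\,\mathbf c(A)\le C\|h\|_\infty\,\mathbf c(A).
$$

This proves (5.1). It follows that $|\langle g_{jk},h\rangle|\le C\|h\|_0\,\mathbf c(A)$ for all bounded $h$ with $\|h\|_0<\infty$.

Next we prove (5.2) for Schwartz functions. Since $\sum_k\xi^k\lambda_k(\xi)=0$, we have $\sum_ji\xi^j\gamma_{jk}(\xi)=2\pi\lambda_k(\xi)$. By Duhamel's formula and (2.4),

$$
\begin{aligned}
\operatorname{trace}\,i[e^{i\xi\cdot A},e^{i\eta\cdot A}]&=\operatorname{trace}\,i[e^{i\xi\cdot A}e^{i\eta\cdot A},\,i\eta\cdot A]=\sum_ki\eta^k\lambda_k(\xi+\eta)\\
&=\frac1{2\pi}\sum_{j,k}(i\xi^j)(i\eta^k)\,\gamma_{jk}(\xi+\eta).
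\end{aligned}
$$

In the last step the terms containing $\eta^j\eta^k$ cancel by antisymmetry. Integrating against $\hat\varphi(\xi)\hat\psi(\eta)$ and using (4.1), we obtain (5.2).

The left side of (5.2) is continuous in $\|\cdot\|_B$ by Corollary 4.3. By mollification, it remains to check that

$$
\|J_{jk}(\varphi,\psi)\|_0\le C\|\varphi\|_B\|\psi\|_B .
$$

By symmetry, it suffices to bound $\|J_{jk}(\varphi_\sigma,\psi_\tau)\|_0$ by $C\sigma\tau\|\varphi_\sigma\|_\infty\|\psi_\tau\|_\infty$ for $\tau\le\sigma$.

If $\tau\le\sigma/8$, the spectrum of this Jacobian lies in $\{\sigma/4\le|\xi|\le3\sigma\}$, and the bound follows from Bernstein's inequality. If $\sigma/8<\tau\le\sigma$, write the Jacobian as

$$
\partial_j(\varphi_\sigma\partial_k\psi_\tau)-\partial_k(\varphi_\sigma\partial_j\psi_\tau),
$$

and use $\|\partial_jf\|_0\le C\|f\|_B$ together with (2.1). ∎

Because the calculus respects both products and adjoints, the planar images of the principal distributions are integrable functions.

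**Corollary 5.2.** *Let $\varphi,\psi\in B^1_{\infty,1}(\mathbb R^n)$ be real and compactly supported. Then there is a compactly supported function $g$ on $\mathbb R^2$, with $\|g\|_{L^1}\le C\|\varphi\|_B\|\psi\|_B\,\mathbf c(A)$, such that for every polynomial $q$ in two variables,*

$$
\sum_{j<k}\big\langle g_{jk},\,q(\varphi,\psi)J_{jk}(\varphi,\psi)\big\rangle=\iint qg\,dx\,dy .
$$

**Proof.** The operators $\varphi(A)$ and $\psi(A)$ are self-adjoint and almost commute. Let $g$ be their principal function. Its norm is estimated by (2.5) and Corollary 4.3.

Choose a polynomial $p$ with $\partial p/\partial x=q$ and $p(0,0)=0$. Modulo $\mathbf S_1$ we have $p(\varphi(A),\psi(A))=\big(p(\varphi,\psi)\big)(A)$. Computing the trace of the commutator of this operator with $\psi(A)$ by (1.1) and by (5.2) gives the result. ∎

We turn to unbounded pairs. Commutation on a common core does not control the spectral measures, as Nelson's example shows [RS, § VIII.5]. We therefore state the hypothesis in integrated form. For bounded pairs it holds with $M=\|[A,B]\|_{\mathbf S_1}$.

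**Theorem 5.3.** *Let $A,B$ be self-adjoint operators, not necessarily bounded, such that*

$$
\|[e^{isA},e^{itB}]\|_{\mathbf S_1}\le M|st|,\qquad s,t\in\mathbb R .
$$

*Then there is a real function $g$ with $\|g\|_{L^1(\mathbb R^2)}\le2\pi M$ that has the following property. For all compactly supported $\varphi,\psi\in B^1_{\infty,1}(\mathbb R^2)$, the operators (1.2) almost commute and satisfy (1.1).*

**Proof.** Let

$$
a_N(x)=N\arctan\frac xN=\int_0^\infty\frac{\sin(sx)}s\,Ne^{-Ns}\,ds .
$$

Then $\|[a_N(A),a_N(B)]\|_{\mathbf S_1}\le M$. Let $\tilde g_N$ be the principal function of this bounded pair, and put $g_N(x,y)=\tilde g_N(a_N(x),a_N(y))$.

Suppose that $u,v$ are smooth and have compactly supported derivatives. Then $u$ and $v$ are smooth functions of $a_N$. So (1.1) and a change of variables give

$$
\operatorname{trace}\,i[u(A),v(B)]=\frac1{2\pi}\iint u'(x)v'(y)g_N(x,y)\,dx\,dy .
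$$

Hence $g=g_N$ does not depend on $N$. By (2.5),

$$
\iint|g(x,y)|\,a_N'(x)a_N'(y)\,dx\,dy\le2\pi M .
$$

Since $a'_N\uparrow1$, we get $\|g\|_{L^1}\le2\pi M$.

Finally, a compactly supported function of class $B^1_{\infty,1}$ has the form $\varphi(x,y)=\tilde\varphi(a_1(x),a_1(y))$, with $\tilde\varphi$ in the same class. Then $\varphi(A,B)=\tilde\varphi(a_1(A),a_1(B))$. It remains to apply the theorem of [AP1] to the pair $a_1(A),a_1(B)$ and to change variables. ∎

## 6. Continuously differentiable functions and integrality

The negative result of [Pe1] relies on the exact identity (ii). The next theorem allows arbitrary compact corrections, which need not even depend linearly on the function.

**Theorem 6.1.** *Let $A,B$ be an almost commuting pair with principal function $g$. Suppose that for every $v\in C^1(\mathbb R)$ there is a compact operator $K$ such that $[A,v(B)+K]\in\mathbf S_1$. Then $g$ is integer-valued almost everywhere.*

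We need a lemma on operators defined on $C^1$.

**Lemma 6.2.** *Let $\mathcal M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. Let $\Delta$ be a compact interval, and let $L:C^1(\Delta)\to L^1(\mathcal M,\tau)$ be a bounded linear map. If $(v_m)$ is bounded in $C^1(\Delta)$, $Lv_m\in\mathcal M$, and $\|Lv_m\|_{\mathcal M}\to0$, then $\|Lv_m\|_1\to0$.*

**Proof.** Otherwise we may assume that $\|Lv_m\|_1\ge\delta>0$ for all $m$. For every projection $p$ of finite trace,

$$
\|Z-p^\perp Zp^\perp\|_1\le2\tau(p)\|Z\|_{\mathcal M}.
$$

So, after passing to a subsequence, we can choose inductively mutually orthogonal projections $q_m$ of finite trace with $\|q_m(Lv_m)q_m\|_1>\delta/2$. Take contractions $y_m\in q_m\mathcal Mq_m$ with $\tau(y_mLv_m)>\delta/2$.

The map $v\mapsto(\tau(y_mLv))_m$ is bounded from $C^1(\Delta)$ to $\ell^1$. It is not compact, because the $m$th coordinate of the image of $v_m$ exceeds $\delta/2$.

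However, $C^1(\Delta)$ is isomorphic to a space $C(K)$. Every bounded operator from $C(K)$ to $\ell^1$ is weakly compact [DU, Ch. VI], and hence compact by Schur's theorem. This is a contradiction. ∎

**Proof of Theorem 6.1.** We use the notation of Subsection 2.3. Let $\mathcal M$ be the algebra of decomposable operators on $\int^\oplus\mathcal H_x\,dx$, with the trace $\tau(Z)=\int\operatorname{trace}Z(x)\,dx$. Let $\Delta$ be a compact interval containing the spectrum of $B$, and put

$$
Lv=v(B_+)-v(B_-).
$$

Polynomial approximation shows that $e^{itA}v(B)e^{-itA}P_{ac}\to v(B_\pm)$ strongly as $t\to\pm\infty$. For compact $K$, we have $Ke^{-itA}P_{ac}\to0$ strongly. Thus $(v(B)+K)_\pm=v(B_\pm)$.

The hypothesis and (2.6) now show that $L$ maps $C^1(\Delta)$ into $L^1(\mathcal M,\tau)$. By the closed graph theorem, $L$ is bounded. Since $\|Lv\|_{\mathcal M}\le2\|v\|_\infty$, Lemma 6.2 implies that for each fixed $R$,

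$$
\delta(\varepsilon):=\sup\{\|Lv\|_1:\ \|v\|_\infty\le2\varepsilon,\ \|v'\|_\infty\le R\}\to0\quad\text{as }\varepsilon\to0.\tag{6.1}
$$

Let $\chi$ be a smooth increasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and take $R=2\pi\|\chi'\|_\infty$. Put

$$
\chi_y(t)=\chi\Big(\frac{t-y}\varepsilon\Big),\qquad u_y=e^{2\pi i\chi_y}-1,\qquad Z_y=Lu_y,\qquad g_\varepsilon(x,y)=\int\chi_y'(t)g(x,t)\,dt .
$$

The function $u_y$ is supported in $[y,y+\varepsilon]$, and $g_\varepsilon\to g$ in $L^1$ as $\varepsilon\to0$.

Fix $x$ for which (2.7) holds, and omit it from the notation. The unitary operator $V=e^{2\pi i\chi_y(B_+)}e^{-2\pi i\chi_y(B_-)}$ satisfies

$$
V-I=Z_y\big(I+\bar u_y(B_-)\big),\qquad\det V=e^{2\pi i\operatorname{trace}(\chi_y(B_+)-\chi_y(B_-))}=e^{2\pi ig_\varepsilon(x,y)} .
$$

Write its eigenvalues as $e^{i\theta_k}$ with $|\theta_k|\le\pi$. On this range, $|\theta-\sin\theta|\le|e^{i\theta}-1|^2$. Therefore

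$$
\begin{aligned}
2\pi\operatorname{dist}(g_\varepsilon(x,y),\mathbb Z)&\le\Big|\sum_k\theta_k\Big|\le|\operatorname{trace}(V-I)|+\|V-I\|^2_{\mathbf S_2}\\
&\le|\operatorname{trace}Z_y|+\big|\operatorname{trace}\big(Z_y\bar u_y(B_-)\big)\big|+\|Z_y\|^2_{\mathbf S_2}.
\end{aligned}\tag{6.2}
$$

We integrate this inequality in $x$ and $y$.

By (2.7), $\operatorname{trace}Z_y=\int u_y'(t)g(x,t)\,dt$. The kernel $u_y'$ has mean zero, $L^1$-norm $2\pi$, and support of length $\varepsilon$. So the integral of the first term in (6.2) tends to zero, by continuity of translation in $L^1$.

For the other two terms, fix $y_0\in[0,\varepsilon)$. Let $y$ run over those points of $y_0+\varepsilon\mathbb Z$ for which $[y,y+\varepsilon]$ meets $\Delta$; for all other points $Z_y=0$. Take independent random signs $\eta_y$, and put $v=\varepsilon\sum\eta_yu_y$. The supports of the $u_y$ do not overlap, so $\|v\|_\infty\le2\varepsilon$ and $\|v'\|_\infty\le R$. Hence

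$$
\varepsilon\sum_y\int\|Z_y(x)\|^2_{\mathbf S_2}dx=\varepsilon^{-1}\,\mathbb E\,\tau(|Lv|^2)\le4\delta(\varepsilon).
$$

Choose measurable unimodular functions $c_y(x)$ such that $c_y\operatorname{trace}(Z_y\bar u_y(B_-))\ge0$, and put $Y=\sum\eta_yc_y\bar u_y(B_-)\in\mathcal M$. Then $\|Y\|\le2$, and

$$
\varepsilon\sum_y\int\big|\operatorname{trace}\big(Z_y\bar u_y(B_-)\big)\big|\,dx=\mathbb E\,\tau\big((Lv)Y\big)\le2\delta(\varepsilon).
$$

Averaging over $y_0$, we see that the last two terms of (6.2) contribute at most $6\delta(\varepsilon)$ to the integral. By (6.1), it follows that $\iint\operatorname{dist}(g,\mathbb Z)\,dx\,dy=0$. ∎

**Remark.** Theorem 6.1 contains the integrality theorem of Carey and Pincus [CP3] for subnormal operators with trace class self-commutator. Indeed, let $A+iB$ be the restriction of a normal operator $N$ to the range of a projection $P$. Then $[P,N]\in\mathbf S_2$, and the compression of $v(\operatorname{Im}N)$ is a compact perturbation of $v(B)$ that almost commutes with $A$.

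No condition on $g$ other than integrality is needed.

**Theorem 6.3.** *Let $g$ be an integer-valued, compactly supported, integrable function on $\mathbb R^2$. Then there is a positive unital linear map $\Phi$, from the Lipschitz functions on $\mathbb R^2$ to bounded operators, with the following properties. It is multiplicative modulo $\mathbf S_1$, the pair $A=\Phi(x)$, $B=\Phi(y)$ has principal function $g$, and (1.1) holds for $\Phi(\varphi)$ and $\Phi(\psi)$ for all Lipschitz $\varphi,\psi$. This pair satisfies the hypothesis of Theorem 6.1.*

**Proof.** Every bounded measurable set $E$ of positive measure lies in a bounded open set $O$ with $|O\setminus E|\le|E|/4$. Up to a null set, $O$ is a disjoint union of discs. Write $1_E=1_O-1_{O\setminus E}$ and iterate, keeping all sets inside one fixed disc. Applying this to the sets $\{\pm g\ge k\}$, $k\ge1$, we obtain

$$
g=\sum_m\epsilon_m1_{D_m},\qquad\epsilon_m=\pm1,
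$$

where the discs $D_m$, with centres $z_m$ and radii $r_m$, lie in a bounded set and $\sum r_m^2<\infty$. (If $g=0$, take one disc with both signs.)

Let $\Phi(\varphi)$ be the direct sum of the Toeplitz operators on $H^2$ with symbols $\zeta\mapsto\varphi(z_m+r_m\zeta^{\epsilon_m})$. For Lipschitz functions $f,h$ on the circle, $T_{fh}-T_fT_h$ is a product of two Hilbert–Schmidt Hankel operators. Its trace norm is at most $\|f'\|_\infty\|h'\|_\infty$, and

$$
\operatorname{trace}\,i[T_f,T_h]=\frac1{2\pi}\int_{\mathbb T}f\,dh .
$$

The $m$th summand thus contributes $O(r_m^2)$ in trace norm, so $\Phi$ is multiplicative modulo $\mathbf S_1$. Green's formula on each $D_m$ gives (1.1).

Finally, $\Phi(v(y))-v(B)$ is of trace class for polynomials $v$, and hence compact for $v\in C^1$. The operator $\Phi(v(y))$ almost commutes with $A$. ∎

## 7. Open problems

**Problem 1.** Let $n\ge3$. The distributions $g_{jk}$ in (5.2) are not unique: one may add to them any skew-symmetric matrix of distributions with zero divergence. Can they be chosen to be integrable functions, with norms at most $C\sum\|[A_j,A_k]\|_{\mathbf S_1}$? Theorem 5.1 gives this bound for each Littlewood–Paley piece, and Corollary 5.2 gives it for each planar image.

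**Problem 2.** If a calculus satisfies (4.3) in the operator norm, then every function in its domain is operator Lipschitz on commuting tuples. Is there a calculus for arbitrary tuples that satisfies (4.3), with the operator Lipschitz seminorm in place of $\|\cdot\|_B$, for all such functions?
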